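\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The exact range of positivity for the Opdam--Cherednik kernel]{When is the Opdam--Cherednik kernel the Laplace transform of a positive measure?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McSwiggen and Sahi showed that the Opdam--Cherednik kernel has a positive Laplace representation whenever the multiplicity $k$ is nonnegative. We find the exact range of this theorem among all complex multiplicities for which the kernel is defined. A positive representation exists at every point if and only if $k(\alpha)\ge0$ and $k(\alpha)+2k(2\alpha)\ge0$ for each indivisible root $\alpha$, and there is an equally explicit criterion for each individual Weyl group orbit. In type $BC$ this allows negative multiplicities. For reduced root systems, positivity at one nonzero point already forces $k\ge0$. We also decide, at every point, when the kernel is the Laplace transform of a complex measure, and we give applications to Heckman--Opdam hypergeometric functions.
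\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Integral formulas are like medicines: everyone remembers what they do, and few people read the label. The label of an integral formula is the condition on its parameters. Sometimes it marks a boundary beyond which the formula is false, and sometimes it only records where one particular proof gave out.

For classical special functions one can usually tell which is the case by looking at the integrand. Poisson's formula for the Bessel function reads
\begin{equation}\label{eqn:poisson}
\Gamma(k+\tfrac12)\Big(\frac x2\Big)^{\frac12-k}J_{k-\frac12}(x)=\frac{\Gamma(k+\frac12)}{\sqrt\pi\,\Gamma(k)}\int_{-1}^1e^{ixt}(1-t^2)^{k-1}\,dt .
\end{equation}
If the weight is read as a distribution, then (\ref{eqn:poisson}) holds for every complex $k$ for which the left side is defined. This distribution is a complex measure exactly when $\re k>0$ or $k=0$, and a positive measure exactly when $k\ge0$.

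In this paper we obtain the corresponding classification for arbitrary root systems, where there is no explicit integrand to inspect. Let $G_{k,s}$ be the Opdam--Cherednik kernel of an irreducible root system $\Phi\subset V$ with Weyl group $W_0$. For every complex multiplicity $k$ for which the kernel is defined, there is a distribution $\pi_{k,x}$ supported in $\conv(W_0x)$ such that
\begin{equation}\label{eqn:laplace}
G_{k,s-\rho}(x)=\int_Ve^{\ip sy}\,\pi_{k,x}(dy).
\end{equation}
The main theorem of McSwiggen and Sahi \cite{MS} says that $\pi_{k,x}$ is a probability measure if $k\ge0$. Our main result, Theorem \ref{thm:main}, says that $\pi_{k,v}$ is a probability measure for all $v\in W_0x$ \emph{if and only if}
\begin{equation}\label{eqn:criterion}
k(\alpha)\big(1+e^{-\ip\alpha x}\big)+2k(2\alpha)\ge0\qquad\text{for every indivisible root $\alpha$ with }\ip\alpha x\ne0 .
\end{equation}
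Here $k(2\alpha)=0$ if $2\alpha$ is not a root. Thus positivity holds on all of $V$ precisely when
\begin{equation}\label{eqn:cone}
k(\alpha)\ge0\quad\text{and}\quad k(\alpha)+2k(2\alpha)\ge0\qquad\text{for every indivisible root }\alpha .
\end{equation}
In type $BC_n$ this cone is strictly larger than $\{k\ge0\}$, and there are further multiplicities for which the orbits satisfying (\ref{eqn:criterion}) fill out a cube. If $\Phi$ is reduced and $k$ is not nonnegative, then $\pi_{k,x}$ fails to be positive at every $x\neq0$. Theorem \ref{thm:measure} completes the analogy with (\ref{eqn:poisson}) by determining all pairs $(k,x)$ for which $\pi_{k,x}$ is a complex measure. Its borderline cases are governed by an integrality condition.

The theorem of \cite{MS} is the trigonometric counterpart of R\"osler's positivity theorem \cite{Ro}, and it has already been refined in several ways. Langen \cite{La} reproved it by a fixed point argument, and showed that for $k>0$ the measure is absolutely continuous with support $\conv(W_0x)$. In the rational theory, Jiang, Jing, Liu and Wang \cite{JJLW} obtained the same conclusions from a Markov chain on the orbit. Youssfi \cite{Yo} then showed that the rational Dunkl kernel is represented by a distribution for all regular complex $k$, and by an absolutely continuous complex measure when $\re k>0$. Negative multiplicities in type $BC$ were studied earlier by Narayanan and Pasquale \cite{NP}. Extending work of Schapira \cite{Sc}, they proved that under (\ref{eqn:cone}) the \emph{function} $G_{k,s}$ is positive for real $s$. We strengthen this to positivity of $\pi_{k,x}$, and we show that their range is optimal even for the weaker property.

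Our proof that (\ref{eqn:criterion}) is sufficient is short. It combines the mechanism of \cite{JJLW,La} with the observation of \cite{NP} that the terms belonging to $\alpha$ and $2\alpha$ should be grouped together. Most of the work goes into the converse and into Theorem \ref{thm:measure}, where no positivity is available. Both rest on a connection formula of Harish-Chandra type along an arbitrary ray, which may lie in a wall.

\subsection{Overview}

Section \ref{sec:prelim} recalls the facts we need and restricts the eigenvalue equations to a ray.

Section \ref{sec:main} begins with the connection formula (Theorem \ref{thm:connection}) and the resulting asymptotics for large spectral parameter (Proposition \ref{prop:asymp}). We then prove the positivity criterion (Theorem \ref{thm:main}), its consequence for the intertwining operator (Corollary \ref{cor:global}), and the criterion for complex measures (Theorem \ref{thm:measure}).

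Section \ref{sec:appl} treats the symmetric hypergeometric function and works out examples. For the symmetric function our results leave one triangle of multiplicities in type $BC_n$ undecided; it is described in Section \ref{sec:prospects}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Opdam--Cherednik kernel}

Let $\Phi$ be an irreducible crystallographic root system spanning a Euclidean space $V$ of dimension $n$, with positive roots $\Phi^+$ and Weyl group $W_0$. Write $\Phi_0=\{\alpha\in\Phi:\alpha/2\notin\Phi\}$ for the indivisible roots, $\Phi_0^+=\Phi_0\cap\Phi^+$, and $\alpha^\vee=2\alpha/\ip\alpha\alpha$. The inner product is extended bilinearly to $V_\C$. For a $W_0$-invariant function $k:\Phi\to\C$, put
\[
\rho=\frac12\sum_{\alpha\in\Phi^+}k(\alpha)\alpha,\qquad \kappa_\alpha=k(\alpha)+k(2\alpha),\qquad b_\alpha=k(\alpha)+2k(2\alpha)\qquad(\alpha\in\Phi_0).
\]
An inequality $z\ge0$ always includes the assertion that $z$ is real. The Dunkl--Cherednik operators are
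\[
D_{\xi}f(y)=\partial_\xi f(y)+\sum_{\alpha\in\Phi^+}k(\alpha)\frac{\ip\alpha\xi}{1-e^{-\ip\alpha y}}\big[f(y)-f(s_\alpha y)\big]-\ip\rho\xi f(y).
\]
For $k\ge0$, the kernel $G_{k,s}$ is the unique analytic function with $D_\xi G_{k,s}=\ip s\xi G_{k,s}$ for all $\xi$ and $G_{k,s}(0)=1$. Opdam \cite[Theorem 3.15]{Op} showed that it continues meromorphically in $k$; see also \cite{OpLN}. Outside a locally finite union of hyperplanes in the space of multiplicities, $G_{k,s}(y)$ is holomorphic in $k$, in $s\in V_\C$, and in $y$ near $V$. Such $k$ are called \emph{regular}. They form a connected open set, which contains all $k$ with $\kappa_\alpha\ge0$ for every $\alpha\in\Phi_0$ (see \cite{HS,NP}). The hypergeometric function is $F_{k,s}(y)=|W_0|^{-1}\sum_wG_{k,s}(wy)$.

We use three known identities. First, if $\beta$ is a simple root and $z=\ip s{\beta^\vee}$, then
\begin{equation}\label{eqn:intertwine}
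(z+b_\beta)\,G_{k,s_\beta s}(y)=z\,G_{k,s}(s_\beta y)+b_\beta\,G_{k,s}(y).
\end{equation}
Indeed, the graded Hecke relation $D_\xi s_\beta=s_\beta D_{s_\beta\xi}-b_\beta\ip\beta\xi$ of \cite{Op} shows that the right side is an eigenfunction with spectral parameter $s_\beta s$. This gives (\ref{eqn:intertwine}) for $k\ge0$, and hence for all regular $k$. Second, summing the eigenvalue equations over $W_0$ gives, as in \cite{Sc},
\begin{equation}\label{eqn:gradient}
\partial_\xi F_{k,s}(y)=\frac1{|W_0|}\sum_{w\in W_0}\ip{s-\rho}{w\xi}\,G_{k,s}(wy).
\end{equation}

The third is the Harish-Chandra expansion \cite[Part I, Chapter 4]{HS}. For $\alpha\in\Phi_0$ let
\begin{equation}\label{eqn:c}
c_\alpha(z)=\frac{\Gamma(z)\,\Gamma\big(\frac{z+k(\alpha)}2\big)}{\Gamma(z+k(\alpha))\,\Gamma\big(\frac{z+b_\alpha}2\big)}
=\frac{\sqrt\pi\,2^{1-z-k(\alpha)}\,\Gamma(z)}{\Gamma\big(\frac{z+k(\alpha)+1}2\big)\Gamma\big(\frac{z+b_\alpha}2\big)} .
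\end{equation}
For $k>0$, generic $s$ and strictly dominant $y$, there is an absolutely convergent expansion
\begin{equation}\label{eqn:HC}
F_{k,s}(y)=\sum_{w\in W_0}\ \prod_{\alpha\in\Phi_0^+}\frac{c_\alpha(\ip{ws}{\alpha^\vee})}{c_\alpha(\ip\rho{\alpha^\vee})}\ \sum_{\mu\in\Z_{\ge0}\Phi^+}\Gamma_\mu(ws)\,e^{\ip{ws-\rho-\mu}y},
\end{equation}
where $\Gamma_0=1$ and
\[
\ip\mu{\mu-2s}\,\Gamma_\mu(s)=2\sum_{\alpha\in\Phi^+}k(\alpha)\sum_{j\ge1}\ip{\mu-j\alpha+\rho-s}\alpha\,\Gamma_{\mu-j\alpha}(s).
\]
The expansion is also valid for root systems that are reducible or do not span $V$. By the recursion, if $\mu$ lies in the span of a set of simple roots, then $\Gamma_\mu$ is unchanged when $\Phi$ is replaced by the corresponding parabolic subsystem.

\subsection{Restriction to a ray}

From now on $k$ is regular. Fix $x\in V\setminus\{0\}$, let $O=W_0x$, and let $x_+$ be the dominant point of $O$. For $v\in O$ put
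\[
S_v=\{\alpha\in\Phi_0:\ip\alpha v>0\}.
\]
Since $W_0$ acts irreducibly on $V$, the set $S_v$ spans $V$ and meets every $W_0$-orbit in $\Phi_0$.

Vectors and matrices below are indexed by $O$, with standard basis $(e_v)$. Let $g(t)=(G_{k,s}(tv))_{v\in O}$ and $\Lambda_s=\diag(\ip sv)_{v\in O}$. Evaluating the eigenvalue equation for $D_v$ at the point $tv$ gives
\begin{equation}\label{eqn:ode}
g'(t)=\big(\Lambda_{s+\rho}+Q(t)\big)g(t),\qquad t>0 .
\end{equation}
Here the rows of $Q(t)$ sum to zero, and its off-diagonal entries vanish except for
\begin{equation}\label{eqn:rates}
Q_{v,s_\alpha v}(t)=\frac{a}{1-e^{-2ta}}\big(b_\alpha+e^{-ta}k(\alpha)\big),\qquad\alpha\in\Phi_0^+,\quad a=\ip\alpha v\ne0 .
\end{equation}
Radial systems of this kind are also used in \cite{RdJ,JJLW,La,Yo}.

To describe (\ref{eqn:ode}) at infinity we use the identity $a/(1-e^{-ta})=\max(a,0)+|a|/(e^{t|a|}-1)$. It gives
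\begin{equation}\label{eqn:infinity}
\Lambda_\rho+Q(t)=-\ip\rho{x_+}+N+B(t),
\end{equation}
where
\[
(Nf)_v=\sum_{\substack{\alpha\in\Phi^+\\ \ip\alpha v>0}}k(\alpha)\ip\alpha v f_{s_\alpha v},\qquad
(B(t)f)_v=\sum_{\substack{\alpha\in\Phi^+\\ \ip\alpha v\ne0}}\frac{k(\alpha)|\ip\alpha v|}{e^{t|\ip\alpha v|}-1}\,(f_{s_\alpha v}-f_v).
\]
Write $v\succeq u$ if $v-u$ is a nonnegative combination of positive roots. Then $N$ is strictly triangular: $N_{vu}=0$ unless $v\succ u$. The diagonal entries of $B(t)$ are all equal. Moreover $B(t)=\sum_{\nu\in\mathcal N\setminus\{0\}}B_\nu e^{-\nu t}$, where $\mathcal N\subset[0,\infty)$ is the discrete set of nonnegative integer combinations of the numbers $|\ip\alpha x|$.

The next lemma is the trigonometric version of \cite[Lemma 3.1]{Yo}.

\begin{lem}\label{lem:growth}
There are constants $C,M$, depending only on $k$ and $x$, such that
\[
|g(t)|\le C(1+|s|)^M\exp\Big(t\max_{v\in O}\ip{\re s}v\Big),\qquad s\in V_\C,\quad0\le t\le1 .
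\]
\end{lem}

\begin{proof}
Expand $g(t)=\sum g_jt^j$ and $tQ(t)=\sum Q_lt^l$ near $t=0$. Then
\[
(j-Q_0)g_j=\Lambda_{s+\rho}\,g_{j-1}+\sum_{l=1}^jQ_l\,g_{j-l},\qquad j\ge1 .
\]
For $k\ge0$ the matrix $Q_0$ is negative semidefinite, so $g_j$ is a polynomial in $s$ of degree at most $j$. By analytic continuation this remains true for all regular $k$. Since $\|(j-Q_0)^{-1}\|\le1$ for large $j$, and $\|Q_l\|$ grows at most exponentially, induction gives $|g_j|\le C^{j+1}(1+|s|)^j$. Hence $g$ is bounded, uniformly in $s$, for $t\le t_0=(2C(1+|s|))^{-1}$. On $[t_0,1]$ we integrate the inequality
\[
\frac d{dt}|g|^2\le2\Big(\max_v\ip{\re s}v+\frac Mt\Big)|g|^2,
\]
which follows from (\ref{eqn:ode}).
\end{proof}

By the Paley--Wiener--Schwartz theorem, (\ref{eqn:laplace}) defines a unique distribution $\pi_{k,x}$ supported in $\conv O$. We set $\pi_{k,0}=\delta_0$, and we define the intertwining operator by
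\[
\mathcal V_kf(x)=\int_Vf(y)\,e^{\ip\rho y}\,\pi_{k,x}(dy),\qquad f\in C^\infty(V).
\]
For $k\ge0$ this is the operator studied in \cite{Tr,MS}.

Finally, for $0<t_0<t_1$ and any constant $c$, the propagator of $f'=(\Lambda_s+Q(t))f$ from $t_0$ to $t_1$ is given by the Dyson series
\begin{equation}\label{eqn:dyson}
e^{-c(t_1-t_0)}\sum_{m\ge0}\ \int\limits_{t_0<r_1<\dots<r_m<t_1}e^{(t_1-r_m)\Lambda_s}(Q(r_m)+c)\,e^{(r_m-r_{m-1})\Lambda_s}\cdots(Q(r_1)+c)\,e^{(r_1-t_0)\Lambda_s}\,dr .
\end{equation}
As functions of $s$, its entries are Laplace transforms of complex measures on $(t_1-t_0)\conv O$, the $m$th term having total variation $O(C^m/m!)$. The inverse propagator has a similar expansion.

\section{Main results}\label{sec:main}

We keep the notation above. Let
\[
\Omega=\{s\in V_\C:\ip s{u-v}\notin\mathcal N\text{ for all distinct }u,v\in O\}.
\]
This set is open, dense, connected and $W_0$-invariant. For $\alpha\in\Phi_0$ put $c^*_\alpha=c_\alpha$ if $\alpha$ is positive, and $c_\alpha^*(z)=\frac z{z+b_\alpha}c_\alpha(z)$ if $\alpha$ is negative. Stirling's formula gives
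\begin{equation}\label{eqn:stirling}
c^*_\alpha(z)=2^{k(2\alpha)}z^{-\kappa_\alpha}\big(1+O(1/|z|)\big),\qquad|z|\to\infty,\quad|\arg z|\le3\pi/4 .
\end{equation}

\begin{thm}\label{thm:connection}
For $s\in\Omega$, the system (\ref{eqn:ode}) has a fundamental matrix given for large $t$ by an absolutely convergent series
\[
\Psi(t)=e^{-t\ip\rho{x_+}}\Big(\sum_{\nu\in\mathcal N}P_\nu\,e^{-\nu t}\Big)e^{t\Lambda_s},
\]
where $(P_0)_{uu}=1$, and $(P_0)_{vu}=0$ unless $v\succeq u$. We have $g(t)=\Psi(t)Z(s)$, where
\begin{equation}\label{eqn:Z}
Z_u(s)=a_0\prod_{\alpha\in S_u}c^*_\alpha(\ip s{\alpha^\vee}),\qquad u\in O,
\end{equation}
and $a_0\ne0$ depends only on $k$ and $O$.
\end{thm}

\begin{proof}
We first construct $\Psi$. By (\ref{eqn:infinity}), the series is a formal solution if and only if
\begin{equation}\label{eqn:frobenius}
\big(\ip su-\nu-\Lambda_s-N\big)P_\nu e_u=\sum_{0<\mu\le\nu}B_\mu P_{\nu-\mu}e_u,\qquad u\in O,\ \nu\in\mathcal N,
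\end{equation}
with $P_\nu=0$ for $\nu\notin\mathcal N$. The matrix on the left is triangular, with diagonal entries $\ip s{u-v}-\nu$. For $\nu=0$ there is a unique solution $P_0$ of the stated form. Its off-diagonal entries are polynomials without constant term in the quantities $\ip s{u-v}^{-1}$. For $\nu>0$ the matrix is invertible, and its inverse has norm at most some $K$, uniformly in $\nu$ and locally uniformly in $(k,s)$. If $t$ is so large that $K\sum_\mu\|B_\mu\|e^{-\mu t}\le\frac12$, then (\ref{eqn:frobenius}) bounds the partial sums of $\sum_\nu|P_\nu e_u|e^{-\nu t}$ by $2|P_0e_u|$. Thus the series converges. Since $\sum P_\nu e^{-\nu t}\to P_0$ as $t\to\infty$, it defines a fundamental matrix. The vector $Z(s)=\Psi(t)^{-1}g(t)$ is holomorphic in regular $k$ and in $s\in\Omega$.

Next we compute $Z_{x_+}$. Suppose for the moment that $k>0$ and that $s\in V$ is generic and strictly dominant. Then $\ip s{x_+}>\ip sv$ for all other $v\in O$, and $P_0e_{x_+}=e_{x_+}$. Hence
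\begin{equation}\label{eqn:Zlimit}
Z_{x_+}(s)=|O|\lim_{t\to\infty}e^{-t\ip{s-\rho}{x_+}}F_{k,s}(tx_+).
\end{equation}
Let $\rho'$ and $F'_{k,s}$ be the Weyl vector and hypergeometric function of the parabolic subsystem $\Phi\cap x_+^\perp$. Apply (\ref{eqn:HC}) at the point $y+tx_+$, with $y$ strictly dominant. In the limit only the terms with $wx_+=x_+$ and $\mu\perp x_+$ survive, and such $w$ permute $S_{x_+}$. Comparing with the expansion of $F'_{k,s}$, we get
\[
\lim_{t\to\infty}e^{-t\ip{s-\rho}{x_+}}F_{k,s}(y+tx_+)=a'\,e^{\ip{\rho'-\rho}y}\,F'_{k,s}(y)\prod_{\alpha\in S_{x_+}}c_\alpha(\ip s{\alpha^\vee}),
\]
with $a'$ independent of $s$ and $y$. Since $G_{k,s}>0$ by \cite{Sc} or \cite{MS}, formula (\ref{eqn:gradient}) shows that $\log F_{k,s}$ is Lipschitz on $V$. We may therefore interchange the limits $t\to\infty$ and $y\to0$. As $F'_{k,s}(0)=1$, the quotient of $Z_{x_+}(s)$ by the last product is independent of $s$. By analytic continuation the same holds for all regular $k$ and $s\in\Omega$. We call this quotient $a_0$.

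Now let $u\in O$, and let $\beta$ be a simple root with $\ip\beta u>0$. Take $s\in\Omega\cap V$, put $y=t\,s_\beta u$ in (\ref{eqn:intertwine}), multiply by $e^{t\ip\rho{x_+}}$, and expand using $g=\Psi Z$. Both sides become convergent series of real exponentials in $t$, and we compare the coefficients of $e^{t\ip su}$. By the definition of $\Omega$, only terms with $\nu=0$ contribute. Moreover $(P_0)_{s_\beta u,u}=0$, since $s_\beta u\prec u$. We obtain
\[
(z+b_\beta)\,Z_{s_\beta u}(s_\beta s)=z\,Z_u(s),\qquad z=\ip s{\beta^\vee}.
\]
We have $S_{s_\beta u}=s_\beta S_u$, and $\beta$ is the only root in $S_u$ whose sign is changed by $s_\beta$. So (\ref{eqn:Z}) for $u$ implies (\ref{eqn:Z}) for $s_\beta u$. Every point of $O$ is reached from $x_+$ by such steps. Finally $a_0\ne0$, since otherwise $g(t)$ would vanish for all $t>0$, whereas $G_{k,s}(0)=1$.
\end{proof}

The next result shows that the entries of $Q(1)$ can be read off from the values of the kernel on the single orbit $O$.

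\begin{prop}\label{prop:asymp}
Let $\eta\in V$ be such that the numbers $\ip\eta v$, $v\in O$, are distinct, with the largest attained at $v=u$. Fix $s_1\in V_\C$, put $s=R\eta+s_1$, and let $R\to+\infty$ outside the discrete set where $s\notin\Omega$. Then
\begin{align}
G_{k,s}(u)&=(a_1+o(1))\,e^{\ip su}\prod_{\alpha\in S_u}\ip{R\eta}{\alpha^\vee}^{-\kappa_\alpha},\label{eqn:leading}\\
\frac{G_{k,s}(v)}{G_{k,s}(u)}&=\frac{Q_{vu}(1)}{R\,\ip\eta{u-v}}+O(R^{-2}),\qquad v\in O\setminus\{u\},\label{eqn:ratio}
\end{align}
where $a_1\ne0$ depends only on $k$ and $O$.
\end{prop}

\begin{proof}
Put $d_v=\ip\eta{u-v}$ and $2\delta=\min_{v\ne u}d_v>0$. Taking $v=s_\alpha u$ shows that $\ip\eta{\alpha^\vee}>0$ for $\alpha\in S_u$. Thus (\ref{eqn:Z}) and (\ref{eqn:stirling}) give
\begin{equation}\label{eqn:Zasymp}
Z_u(s)=(a_2+o(1))\prod_{\alpha\in S_u}\ip{R\eta}{\alpha^\vee}^{-\kappa_\alpha},
\end{equation}
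where $a_2\neq0$ depends only on $k$ and $O$. The vector $h(t)=e^{t\ip\rho{x_+}-t\ip su}g(t)$ satisfies
\[
h'=\big(\Lambda_s-\ip su+N+B(t)\big)h=\big(-R\diag(d_v)+E(t)\big)h,
\]
where $E(t)$ is independent of $R$ and has the same off-diagonal entries as $Q(t)$.

We first work on $[1,\infty)$. We have $P_0=I+O(1/R)$, and $f=P_0^{-1}h$ satisfies
\[
f'=\big(\Lambda_s-\ip su\big)f+P_0^{-1}B(t)P_0\,f,\qquad\lim_{t\to\infty}f_u(t)=Z_u(s).
\]
For large $R$, the diagonal matrix here has $u$th entry $0$, and its other entries have real part at most $-\delta R$. Since $B$ decays exponentially, Gronwall's inequality gives $|f(t)|\le C|f(1)|$. Variation of constants then gives $|f_v(t)|\le C(e^{-\delta R(t-1)}+R^{-1})|f(1)|$ for $v\ne u$. Consequently $\int_1^\infty|f_u'-B_{uu}f_u|\,dt=O(|f(1)|/R)$, and so
\begin{equation}\label{eqn:Zh}
Z_u(s)=\omega\,h_u(1)+O(|h(1)|/R),\qquad\omega=\exp\int_1^\infty B_{uu}(t)\,dt .
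\end{equation}
The number $\omega$ does not depend on $u$. By (\ref{eqn:Zasymp}) and (\ref{eqn:Zh}), $|h(1)|$ is bounded below by a power of $R$.

We now work on $[\frac12,1]$, where $E$ and $E'$ are bounded. Define $q=(q_v)_{v\ne u}$ by
\[
q_v=h_v-\frac{E_{vu}}{Rd_v}\,h_u .
\]
Then
\[
q_v'=-Rd_v\,q_v+O\big(|q|+|h_u|/R\big),\qquad h_u'=O\big(|q|+|h_u|\big).
\]
For a constant $K>0$, the Lipschitz function $\phi=|q|-KR^{-2}|h_u|$ therefore satisfies, almost everywhere,
\[
\phi'\le\big(-2\delta R+C+CKR^{-2}\big)|q|+\big(CR^{-1}+CKR^{-2}\big)|h_u|,
\]
with $C$ independent of $K$ and $R$. If $K=2C/\delta$ and $R$ is large, the right side is at most $-\delta R\phi$. Lemma \ref{lem:growth} gives $\phi(\frac12)\le CR^M$, so
\[
|q(1)|\le KR^{-2}|h_u(1)|+CR^Me^{-\delta R/2}.
\]
By the lower bound on $|h(1)|$, the last term is $O(R^{-2}|h(1)|)$. Since $|h|\le C(|h_u|+|q|)$, we conclude that $h_u(1)\neq0$ and $|q(1)|=O(R^{-2})|h_u(1)|$. This is (\ref{eqn:ratio}). It also turns (\ref{eqn:Zh}) into $Z_u(s)=(\omega+o(1))h_u(1)$, which together with (\ref{eqn:Zasymp}) gives (\ref{eqn:leading}).
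\end{proof}

We come to the main theorem.

\begin{thm}\label{thm:main}
Let $k$ be a regular complex multiplicity and let $x\in V\setminus\{0\}$. The following are equivalent:
\begin{enumerate}
\item $\pi_{k,v}$ is a probability measure for every $v\in W_0x$.
\item $G_{k,s-\rho}(v)\ge0$ for all $s\in V$ and $v\in W_0x$.
\item $k(\alpha)(1+e^{-\ip\alpha x})+2k(2\alpha)\ge0$ for all $\alpha\in\Phi_0$ with $\ip\alpha x\ne0$.
\end{enumerate}
If $\Phi$ is reduced, they are also equivalent to each of the following:
\begin{enumerate}
\item[(4)] $G_{k,s-\rho}(x)\ge0$ for all $s\in V$.
\item[(5)] $k\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). Assume (2), and let $u\in O$. A generic $\eta$ close to $u$ satisfies the hypothesis of Proposition \ref{prop:asymp}. Taking $s_1=-\rho$, multiplying (\ref{eqn:ratio}) by $R$ and passing to the limit, we find that $Q_{vu}(1)\ge0$ for all $v\ne u$. Given $\alpha\in\Phi_0$ with $\ip\alpha x\neq0$, choose $w$ with $w\alpha$ positive. By (\ref{eqn:rates}), the inequality $Q_{wx,\,ws_\alpha x}(1)\ge0$ is the one required in (3).

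Assume (3). The function $r\mapsto b_\alpha+r\,k(\alpha)$ is affine, and it is nonnegative at $r=e^{\pm\ip\alpha x}$ when $\ip\alpha x\ne0$. It is therefore nonnegative between these two points. Thus the off-diagonal entries of $Q(t)$ are nonnegative for $0<t\le1$. Let $T^\varepsilon(s)$ be the propagator (\ref{eqn:dyson}) from $\varepsilon$ to $1$, and choose $c$ so that all entries of $Q(t)+c$ are nonnegative on $[\varepsilon,1]$. Then each entry of $T^\varepsilon$ is the Laplace transform of a positive measure on $(1-\varepsilon)\conv O\subset\conv O$. The rows of $T^\varepsilon(0)$ sum to $1$, because those of $Q$ sum to $0$. So the $v$th row sum of $T^\varepsilon(s)$ is the Laplace transform of a probability measure $\pi_v^\varepsilon$ on $\conv O$. By (\ref{eqn:ode}),
\[
G_{k,s-\rho}(v)=\sum_{u\in O}T^\varepsilon_{vu}(s)\,G_{k,s-\rho}(\varepsilon u).
\]
Here $|T^\varepsilon_{vu}(s)|\le e^{|s||x|}$, and $G_{k,s-\rho}(\varepsilon u)\to1$ as $\varepsilon\to0$. Hence any weak limit point of the measures $\pi_v^\varepsilon$ has Laplace transform $G_{k,s-\rho}(v)$, and must equal $\pi_{k,v}$. This proves (1).

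Now let $\Phi$ be reduced. Then (5) implies (3) and (2) implies (4), so it remains to deduce (5) from (4). Apply (\ref{eqn:leading}) with $u=x$ and $s_1=-\rho$, for $\eta$ in a small ball of admissible vectors. By (4), the argument of
\[
a_1\,e^{-\ip\rho x}\exp\Big(-i\sum_{\alpha\in S_x}\im k(\alpha)\,\log\ip{R\eta}{\alpha^\vee}\Big)
\]
tends to $0$ modulo $2\pi$ as $R\to\infty$. It follows that $\sum_{\alpha\in S_x}\im k(\alpha)=0$, and that $\sum_{\alpha\in S_x}\im k(\alpha)\log\ip\eta{\alpha^\vee}$ is constant on the ball. Its gradient $\sum\im k(\alpha)\,\alpha/\ip\eta\alpha$ then vanishes as a rational function of $\eta$. The summands have distinct polar hyperplanes, so $\im k=0$ on $S_x$. Since $S_x$ meets every orbit of roots, $k$ is real, and therefore $a_1>0$.

The constant $a_1$ is the same for all $u\in O$. Given $\alpha\in S_x$, apply Proposition \ref{prop:asymp} with $u=s_\alpha x$ and $s_1=-\rho$. Then $G_{k,s}(u)$ is asymptotic to a positive quantity, while $G_{k,s}(x)\ge0$. So (\ref{eqn:ratio}) gives $Q_{xu}(1)\ge0$, that is, $k(\alpha)\ge0$. This proves (5).
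\end{proof}

\begin{cor}\label{cor:global}
For a regular complex multiplicity $k$, the following are equivalent:
\begin{enumerate}
\item $\pi_{k,x}$ is a probability measure for every $x\in V$.
\item $\mathcal V_k$ is positivity preserving.
\item $G_{k,s}(x)\ge0$ for all $s,x\in V$.
\item $k(\alpha)\ge0$ and $k(\alpha)+2k(2\alpha)\ge0$ for all $\alpha\in\Phi_0$.
\end{enumerate}
Every multiplicity satisfying (4) is regular.
\end{cor}

\begin{proof}
Condition (4) holds if and only if $b_\alpha+r\,k(\alpha)\ge0$ for all $\alpha\in\Phi_0$ and all positive $r\ne1$. So it is equivalent to (1), by Theorem \ref{thm:main}. These conditions make $\rho$ real, and hence imply (2). Applying $\mathcal V_k$ to exponentials shows that (2) implies (3). If (3) holds, then (\ref{eqn:ratio}) with $s_1=0$ gives $Q_{vu}(1)\ge0$ for $v\neq u$ on every orbit, which is (4). Finally, (4) implies $\kappa_\alpha\ge0$.
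\end{proof}

\begin{remark}\label{rem:cube}
Let $\Phi=BC_n$, with multiplicities $k_1,k_2,k_3$ on the roots $\pm\epsilon_i$, $\pm\epsilon_i\pm\epsilon_j$, $\pm2\epsilon_i$ respectively. (For $n=1$, conditions on $k_2$ are to be omitted.) Then (4) reads $k_1\ge0$, $k_2\ge0$, $k_3\ge-k_1/2$. Suppose instead that $k_2\ge0$ and $k_1+k_3>0$, but that $k_1$ and $k_1+2k_3$ have opposite signs. Then the representation (\ref{eqn:laplace}) is positive on the orbit of $x$ exactly when
\[
\max_i|x_i|\le\Big|\log\Big|\frac{k_1+2k_3}{k_1}\Big|\,\Big| .
\]
\end{remark}

Once positivity fails, one may still ask whether $\pi_{k,x}$ is a measure. For a nonzero subspace $U\subset V$, put
\[
\sigma(U)=\sum_{\alpha\in S_x,\ \alpha\not\perp U}\kappa_\alpha .
\]
For a nonzero linear form $\ell$ on $U$, let $\kappa(\ell)$ be the sum of $\kappa_\alpha$ over those $\alpha\in S_x$ for which $\ip\alpha\cdot|_U$ is a positive multiple of $\ell$. We call $U$ \emph{balanced} if $\kappa(\ell)=-\kappa(-\ell)\in\Z$ for all $\ell$. A balanced subspace has $\sigma(U)=0$.

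\begin{thm}\label{thm:measure}
Let $k$ be a regular complex multiplicity and let $x\in V\setminus\{0\}$. Then $\pi_{k,x}$ is a complex measure if and only if every nonzero subspace $U\subset V$ either is balanced or satisfies $\re\sigma(U)>0$. This measure is absolutely continuous if and only if the second alternative holds for every $U$.
\end{thm}

\begin{proof}
Let $\A$ be the Banach algebra of Fourier transforms $\int e^{i\ip\xi y}\mu(dy)$ of finite complex measures, normed by total variation. Let $\A_0$ be the closed ideal corresponding to absolutely continuous measures. We use three elementary facts. Composition with a linear surjection preserves the norm of $\A$. In dimension at most $n$, the Sobolev space $H^n$ embeds continuously in $\A_0$. Finally, $\|(z+i\ip\xi y)^{-1}\|_\A\le|\re z|^{-1}$ for $y\in V$ and $\re z\ne0$.

Write $\tau_\alpha=\ip\xi{\alpha^\vee}$ and, using principal powers,
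\[
m(\xi)=\prod_{\alpha\in S_x}(1+i\tau_\alpha)^{-\kappa_\alpha}.
\]

\emph{Step 1: for $\mathcal X=\A$ or $\A_0$, the Fourier transform of $\pi_{k,x}$ lies in $\mathcal X$ if and only if $m$ does.}

Let $s=s_0+i\xi$ with $s_0\in V$. The function $\xi\mapsto G_{k,s}(v)$ is the Fourier transform of $e^{\ip{s_0+\rho}\cdot}\pi_{k,v}$. As $\pi_{k,v}$ has compact support, whether this function lies in $\mathcal X$ does not depend on $s_0$. Dividing (\ref{eqn:intertwine}) by $z$ shows that it does not depend on $v\in O$ either.

Choose $s_0\in\Omega\cap V$ so that no $c_\alpha^*$ has a zero or pole on the line $\re z=\ip{s_0}{\alpha^\vee}$. The reciprocals $(\ip s{u-v}-\nu)^{-1}$ used to solve (\ref{eqn:frobenius}) are then uniformly bounded in $\A$. So the construction of the $P_\nu$, and the convergence estimate, can be carried out in matrices over $\A$. The unitriangular matrix $P_0$ is invertible over $\A$. Hence so are $\sum P_\nu e^{-\nu t}$ and $\Psi(t)$ for large $t$. By (\ref{eqn:dyson}), the same is true of $\Psi(1)$. Since $g(1)=\Psi(1)Z(s)$, all entries of $g(1)$ lie in $\mathcal X$ if and only if all $Z_u$ do.

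Consider the nowhere vanishing function $\tau\mapsto c^*_\alpha(\ip{s_0}{\alpha^\vee}+i\tau)(1+i\tau)^{\kappa_\alpha}$. By (\ref{eqn:stirling}) and Cauchy's estimate, both it and its reciprocal differ from a constant by an element of $H^1(\R)$. So it is invertible in $\A$. By (\ref{eqn:Z}), $Z_{wx}$ is therefore an invertible element of $\A$ times $m\circ w^{-1}$. This completes Step 1.

\emph{Step 2: necessity.}

Suppose that $m$ is the Fourier transform of a measure $\mu$, and that $\re\sigma(U)\le0$. Let $U^\circ$ be the complement in $U$ of the hyperplanes $\alpha^\perp$ with $\alpha\in S_x$, $\alpha\not\perp U$. Locally uniformly on $U^\circ$,
\[
R^{\sigma(U)}m(R\eta)\longrightarrow m_U(\eta):=\prod_{\alpha\in S_x,\ \alpha\not\perp U}\big(i\ip\eta{\alpha^\vee}\big)^{-\kappa_\alpha}\qquad(R\to\infty).
\]
On the other hand, for $\varphi\in C_c^\infty(U^\circ)$, Fubini's theorem and dominated convergence give
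\[
\int_Um(R\eta)\varphi(\eta)\,d\eta\longrightarrow\mu(U^\perp)\int_U\varphi(\eta)\,d\eta .
\]
Choosing $\varphi$ with $\int m_U\varphi\ne0$, we see that $R^{-\sigma(U)}$ has a finite limit, so $\sigma(U)=0$. Letting $\varphi$ vary, we then see that $m_U$ equals the constant $\mu(U^\perp)$ on $U^\circ$. In particular $\mu(U^\perp)\ne0$, so $m\notin\A_0$.

Up to a constant, $m_U$ is a product of factors
\begin{equation}\label{eqn:factor}
(i\ell)^{-\kappa(\ell)}(-i\ell)^{-\kappa(-\ell)}=|\ell|^{-\kappa(\ell)-\kappa(-\ell)}\exp\Big(-\frac{i\pi}2\big(\kappa(\ell)-\kappa(-\ell)\big)\sgn\ell\Big),
\end{equation}
over pairwise nonproportional forms $\ell$. Near a generic point of $\ker\ell$, the other factors are continuous and nonzero. So (\ref{eqn:factor}) has a nonzero two-sided limit at $\ell=0$. This happens exactly when $\kappa(\ell)=-\kappa(-\ell)\in\Z$, in which case (\ref{eqn:factor}) is constant. Thus $U$ is balanced.

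\emph{Step 3: sufficiency.}

As $\sigma$ takes finitely many values, there is $\varepsilon>0$ with $\re\sigma(U)\ge\varepsilon$ for every nonzero $U$ that is not balanced. Choose $\chi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. Put $\chi_0=\chi$, and $\chi_j(\tau)=\chi(2^{-j}\tau)-\chi(2^{1-j}\tau)$ for $j\ge1$. Rescaling shows that
\begin{equation}\label{eqn:dyadic}
\|\chi_j(\tau_\alpha)(1+i\tau_\alpha)^{-\kappa_\alpha}\|_\A\le C\,2^{-j\re\kappa_\alpha}.
\end{equation}
Write $m$ as the locally finite sum of the functions $m\prod_\alpha\chi_{j_\alpha}(\tau_\alpha)$, over all families $(j_\alpha)_{\alpha\in S_x}$ of nonnegative integers. Given such a family, put $U_t=\{\alpha:j_\alpha\le t\}^\perp$ for integers $t\ge0$. Let $r$ be the first $t$ for which $U_t$ is zero or balanced; it exists because $S_x$ spans $V$. Let $J=\{\alpha:j_\alpha\le r\}$.

We collect the families having the same $r$, $J$ and $(j_\alpha)_{\alpha\in J}$. The remaining indices then range freely over the integers greater than $r$, so such a group has sum
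\[
m^*=\prod_{\alpha\in J}\chi_{j_\alpha}(\tau_\alpha)(1+i\tau_\alpha)^{-\kappa_\alpha}\prod_{\alpha\in S_x\setminus J}\big(1-\chi(2^{-r}\tau_\alpha)\big)(1+i\tau_\alpha)^{-\kappa_\alpha}.
\]
For each $r$ there are at most $(r+2)^{|S_x|}$ groups. It therefore suffices to prove that $\|m^*\|_\A\le C2^{-\varepsilon r}$.

Let $L=U_r^\perp$ be the span of $J$. Substitute $\xi=2^r\zeta$, and write $\zeta=\zeta'+\zeta''$ with $\zeta'\in L$ and $\zeta''\in U_r$. On the support of the first product, $\zeta'$ is bounded independently of $r$. So we may insert any number of copies of a fixed smooth cutoff $\psi(\zeta')$. Apart from the constant $2^{-r\sum_{\alpha\notin J}\kappa_\alpha}$, the second product then splits into factors
\[
\psi(\zeta')\prod_{\alpha\in S'}\big(1-\chi(\ip\zeta{\alpha^\vee})\big)\big(2^{-r}+i\ip\zeta{\alpha^\vee}\big)^{-\kappa_\alpha}.
\]
Here $S'$ is either $(S_x\cap L)\setminus J$, or the set of all $\alpha\in S_x$ whose restriction to $U_r$ is a nonzero multiple of a given form $\ell$. In the first case the factor is bounded in $H^n(L)$, uniformly in $r$. In the second case it is a function of $\zeta'$ and $\ell=\ell(\zeta'')$. Since $U_r$ is balanced, (\ref{eqn:factor}) is constant. Hence, after subtracting a fixed multiple of $\psi(\zeta')$, the factor and all its derivatives are $O((1+|\ell|)^{-1})$, uniformly in $r$. The difference is thus bounded in $H^n(L\times\R)$. In both cases the factor is bounded in $\A$. Together with (\ref{eqn:dyadic}), this gives
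\[
\|m^*\|_\A\le C\prod_{\alpha\in S_x}2^{-\min(j_\alpha,r)\re\kappa_\alpha},
\]
where $\min(j_\alpha,r)=r$ for $\alpha\notin J$.

Assume $m^*\not\equiv0$, and let $t_\alpha$ be the number of $t\in\{0,\dots,r-1\}$ with $\alpha\not\perp U_t$. Clearly $t_\alpha\le\min(j_\alpha,r)$. If $t_\alpha<r$, then $\alpha$ is a linear combination of roots $\beta$ with $j_\beta\le t_\alpha$, so $|\tau_\alpha|\le C2^{t_\alpha}$ on the support of $m^*$. But $1+|\tau_\alpha|\ge2^{\min(j_\alpha,r)-1}$ there. In all cases, then, $\min(j_\alpha,r)=t_\alpha+O(1)$, and
\[
\sum_{\alpha\in S_x}\min(j_\alpha,r)\re\kappa_\alpha=\sum_{t=0}^{r-1}\re\sigma(U_t)+O(1)\ge\varepsilon r-C .
\]
This proves that $m\in\A$. If $\re\sigma(U)>0$ for every nonzero $U$, then none is balanced, so $J$ always spans $V$. Each $m^*$ is then smooth with compact support, and $m\in\A_0$.
\end{proof}

\section{Applications}\label{sec:appl}

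\subsection{The symmetric hypergeometric function}

The function $F_{k,s-\rho}(x)$ is the Laplace transform of $\bar\pi_{k,x}=|W_0|^{-1}\sum_w\pi_{k,wx}$. Averaging can cancel negative parts, so the range of positivity has to be determined again.

\begin{prop}\label{prop:sym-reduced}
Let $\Phi$ be reduced, let $k$ be a regular complex multiplicity, and let $x$ lie on no wall. Then $\bar\pi_{k,x}$ is a positive measure if and only if $k\ge0$.
\end{prop}

\begin{proof}
Only necessity needs proof. Let $s=R\eta-\rho$, with $\eta$ generic and strictly dominant. By (\ref{eqn:ratio}), $|W_0|F_{k,s}(x)$ has the asymptotics (\ref{eqn:leading}) with $u=x_+$. As in the proof of Theorem \ref{thm:main}, it follows that $k$ is real and $a_1>0$. By H\"older's inequality,
\[
\log F_{k,R\eta-\rho}(x)-R\ip\eta{x_+}+\sum_{\alpha\in\Phi_0^+}\kappa_\alpha\log R
\]
is convex in $\eta$. On a dense open subset of the chamber it converges, up to an additive constant, to $-\sum_{\alpha\in\Phi_0^+}\kappa_\alpha\log\ip\eta{\alpha^\vee}$. This function is therefore convex on the chamber, and so it is bounded below on bounded subsets. Letting $\eta$ approach a generic point of the wall of a simple root $\beta$ gives $\kappa_\beta\ge0$.
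\end{proof}

In type $BC_n$, symmetrization does enlarge the range. We use the notation of Remark \ref{rem:cube}.

\begin{prop}\label{prop:sym-BC}
Let $\Phi=BC_n$ and let $k$ be real and regular. If $\bar\pi_{k,x}$ is a positive measure for all $x$, then
\begin{equation}\label{eqn:sym-range}
k_2\ge0,\qquad k_1+k_3\ge0,\qquad k_1+2k_3\ge0,\qquad k_1\ge-1 .
\end{equation}
The converse holds if $k_1\ge0$ or $k_1+2k_3\ge1$, and in particular whenever $k_1+k_3\ge\frac12$.
\end{prop}

\begin{proof}
Assume positivity and fix a strictly dominant $x$. The convexity argument in the preceding proof gives $\kappa_\alpha\ge0$, which is the first two inequalities. Next, (\ref{eqn:Zlimit}) holds for every regular $k$ and strictly dominant $s\in\Omega\cap V$. Together with continuity, it shows that the analytic function $a_0\prod_{\alpha\in\Phi_0^+}c_\alpha(\ip s{\alpha^\vee})$ is nonnegative and log-convex on the open chamber. If it had a zero, log-convexity would force it to vanish on an open set. So $c_\alpha$ has no zero on $(0,\infty)$. By (\ref{eqn:c}), this gives the last two inequalities.

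Conversely, assume (\ref{eqn:sym-range}). If $k_1\ge0$, Corollary \ref{cor:global} applies. If $k_1+2k_3\ge1$, it applies to $\tilde k=(k_1+2k_3-1,\,k_2,\,1-k_3)$. We then conclude from the Euler transformation
\[
F_{k,s}(x)=F_{\tilde k,s}(x)\prod_{i=1}^n\cosh(x_i/2)^{1-2k_3},
\]
for which see \cite{HOS,NP}.
\end{proof}

For all multiplicities covered by the converse, $s\mapsto F_{k,s}(x)$ is log-convex and $W_0$-invariant on $V$. So the majorization inequality of \cite{MS} extends to them:
\[
F_{k,r}(x)\ge F_{k,s}(x)\qquad\text{for all }r,x\in V\text{ and }s\in\conv(W_0r).
\]

\begin{remark}
Consider an irreducible Hermitian symmetric space of noncompact type with root multiplicities $(m_1,m_2,1)$. Up to a positive factor independent of $s$, the spherical functions for the one-dimensional $K$-type with parameter $l\in\R$ are the $F_{k,s}$ with $k=(\frac{m_1}2+l,\frac{m_2}2,\frac12-l)$; see \cite[Part I, Theorem 5.2.2]{HS}. Here $k_1+k_3\ge\frac12$. By Proposition \ref{prop:sym-BC}, these functions have a positive Laplace representation at every point if and only if $|l|\le\frac{m_1}2+1$.
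\end{remark}

\subsection{Representation by complex measures}

If $\re\kappa_\alpha>0$ for all $\alpha$, Theorem \ref{thm:measure} shows that $\pi_{k,x}$ has an integrable density for every $x\ne0$. This contains the absolute continuity theorem of \cite{La}, and it is the trigonometric analogue of the one in \cite{Yo}. If all $\kappa_\alpha$ have the same value $\kappa$, as in the simply laced case, then $\pi_{k,x}$ with $x\neq0$ is a measure exactly when $\re\kappa>0$ or $\kappa=0$, just as in (\ref{eqn:poisson}).

With two orbits of indivisible roots the range can be larger. Let $\Phi=B_n$ with $n\ge2$, with multiplicities $k_1$ and $k_2$ on the short and long roots, and let $x$ lie on no wall. The roots orthogonal to a nonzero subspace $U$ form a system $B_{n-r}$ with $r\ge1$, together with systems of type $A$ in the remaining $r$ coordinates. Hence $\sigma(U)=r(k_1+\theta k_2)$, where
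\[
\frac{n-1}2\le2n-r-1-\frac{r-1}2\le\theta\le2n-r-1\le2(n-1).
\]
The extreme values of $\theta$ are attained by the lines through $(1,\dots,1)$ and $(1,0,\dots,0)$. For regular $k$, the distribution $\pi_{k,x}$ therefore has an integrable density if and only if
\[
\re\big(2k_1+(n-1)k_2\big)>0\qquad\text{and}\qquad\re\big(k_1+2(n-1)k_2\big)>0 .
\]

The integrality condition appears on the boundary of this cone. Take $n=2$, $x$ strictly dominant, and a regular multiplicity $(k_1,k_2)=(2p,-p)$ with $p>0$. Only the two coordinate axes have $\sigma(U)\le0$. The first axis is always balanced. On the second, the two values $\kappa(\pm\ell)$ are $p$ and $-p$. So $\pi_{k,x}$ is a measure if and only if $p$ is an integer, and then it has a nonzero singular part.

\subsection{Further prospects}\label{sec:prospects}

Theorem \ref{thm:main} and Corollary \ref{cor:global} cover all root systems and all regular multiplicities, but Proposition \ref{prop:sym-BC} falls short of a complete classification for the symmetric function. It leaves open the multiplicities with $k_2\ge0$ and $(k_1,k_3)$ in the triangle
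\[
k_1<0,\qquad k_1+k_3\ge0,\qquad k_1+2k_3<1 .
\]
In rank one, positivity does hold there. For $k_1+k_3>0$, Koornwinder's formula for the Abel kernel \cite{Ko} expresses the density of $\bar\pi_{k,x}$ as a positive factor times ${}_2F_1(k_3,1-k_3;k_1+k_3;z)$ with $0\le z<\frac12$. In the triangle $0<k_3<1$, so this series has positive coefficients, and the edge $k_1+k_3=0$ follows by continuity.

We expect that (\ref{eqn:sym-range}) is sufficient in every rank, but we have not proved this. By Corollary \ref{cor:global}, the nonsymmetric kernel takes negative values for every multiplicity in the triangle. A proof would therefore have to exploit cancellation between different points of the orbit.

\end{document}
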